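\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hnis}{\operatorname{H}^1_{\mathrm{Nis}}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\gm}{{\mathbf G}_m}
\newcommand{\der}{\mathrm{der}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sP}{{\mathscr P}}
\newcommand{\sQ}{{\mathscr Q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{defnintro}[thmintro]{Definition}
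\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Affine representability for torsors under isotropic groups:\\ an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, uniform in the ground field, of the theorem of Asok, Hoyois and Wendt that Nisnevich locally trivial torsors under an isotropic reductive group on a smooth affine scheme are classified by $\aone$-homotopy classes of maps. Gabber's presentation lemma is replaced by Noether normalization and one explicit polynomial curve. Raghunathan's theorem on torsors over affine space is replaced by a lifting property of cocharacters.
\end{abstract}

\section{Introduction/Statement of Results}
Fix a field $k$. This note concerns the following class of groups.

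\begin{defnintro}
\label{defn:isotropic}
A reductive $k$-group $G$ is called isotropic when $\gm$ embeds, over $k$, into every almost $k$-simple factor of the derived group $G^{\der}$.
\end{defnintro}

For a smooth $k$-scheme $X$, let $[X,BG]_{\aone}$ denote the set of morphisms from $X$ to the classifying space of $G$ in the unstable $\aone$-homotopy category of \cite{MV}. Our purpose is to give a simpler proof of the main theorem of Asok, Hoyois and Wendt in \cite{AHWIII}.

\begin{thmintro}
\label{thm:main}
Let $G$ be an isotropic reductive group over an arbitrary field $k$. Then the canonical map
\[
\Hnis(X,G) \longrightarrow [X,BG]_{\aone},
\]
which is natural in $X$, is bijective for all smooth affine $k$-schemes $X$.
\end{thmintro}

A formal criterion, valid for every smooth group and recalled as Theorem~\ref{thm:criterion}, shows that the content of Theorem~\ref{thm:main} is the following homotopy invariance statement.

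\begin{thmintro}
\label{thm:invariance}
With $k$ and $G$ as above, the pullback map $\Hnis(A,G)\to\Hnis(A[t],G)$ is bijective for every smooth $k$-algebra $A$.
\end{thmintro}

Theorem~\ref{thm:invariance} was obtained for infinite $k$ in \cite[Theorem 3.3.7]{AHWII} and for all $k$ in \cite[Theorem 2.4]{AHWIII}. Both papers follow the method of Colliot-Th\'el\`ene and Ojanguren \cite{CTO} and quote Raghunathan's theorem on torsors over affine space \cite{Rag}. The second also quotes Gabber's presentation lemma, whose proof over finite fields \cite{HK} involves a reduction to the plane and a counting argument modeled on \cite{Poonen}.

Later proofs, by Stavrova \cite{Stavrova}, \v{C}esnavi\v{c}ius \cite{Ces}, Guo and Liu \cite{GuoLiu}, and Liu \cite{Liu}, allow more general groups or base rings than we do. The closest to ours is \cite{Ces}. Its geometric half combines a presentation lemma, finite \'etale covers that remove obstructions coming from finite residue fields, and a reembedding argument for relative curves. Its group-theoretic half is the Horrocks-type theorem of \v{C}esnavi\v{c}ius and Fedorov \cite[Theorem 4.2]{CF}. That theorem is proved by using gerbes on $\pone$ to pass to simply connected groups, and then applying results on the Kneser--Tits problem from \cite{GilleKT}.

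Our proof also has two halves, but each rests on a short lemma.
\begin{itemize}[itemsep=1pt,topsep=2pt]
\item Noether normalization moves the problem to the complement of a codimension $2$ subset of affine space. There we write down a polynomial curve through a given point on which the equation of a given divisor becomes monic (Lemma~\ref{lem:curve}). No fibration into curves or Bertini theorem is needed, and finite fields are not a separate case.
\item Isotropy provides a cocharacter of $G$ whose conjugates rationally span the cocharacters of a maximal split torus of $G^{\der}$ over any extension field. Consequently, after a substitution $z\mapsto z^n$, clutching functions on $\pone$ lift from the residue field of a local ring (Lemma~\ref{lem:lift}). Neither simply connected covers nor results on the Kneser--Tits problem are needed.
\end{itemize}
Beyond textbook algebra and algebraic geometry, the proof of Theorem~\ref{thm:invariance} quotes only the classical facts (P1)--(P4) below.

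\begin{remintro}
As far as we know, the use of Lemmas~\ref{lem:curve} and~\ref{lem:lift} is new. The other intermediate statements are known in substance. We credit them where they occur, and prove them so that the whole argument can be checked in one place.
\end{remintro}

\subsubsection*{Notation/Preliminaries}
Reductive groups are connected, and $G$ is always an isotropic reductive $k$-group. Torsors are right $G$-torsors; they are smooth and affine over their base. The coordinate on $\pone$ is $z$, and $s=z^{-1}$. If $\sP$ is a torsor over an affine or projective line, $\sP(b)$ is its pullback along $z\mapsto b$, and similarly for sections. A bar denotes reduction modulo the maximal ideal under discussion. We use the following facts.
\begin{enumerate}[label=(P\arabic*),itemsep=1pt,topsep=2pt]
\item Let $C\to C'$ be a flat map of $k$-algebras and $h\in C$ an element with $C/hC\cong C'/hC'$. Giving a $C$-module is equivalent to giving modules over $C_h$ and $C'$ together with an isomorphism over $C'_h$ \cite[Tag 05ES]{Stacks}. The same then holds for torsors, because this equivalence respects tensor products and $C\to C_h\times C'$ is faithfully flat.
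\item For a closed embedding $G\subset\GL_r$, which we fix, the quotient $\GL_r/G$ is affine \cite{Richardson}. Recall that a trivialization of the rank $r$ vector bundle associated with a torsor over $Y$ exhibits that torsor as the pullback of $\GL_r\to\GL_r/G$ along a map $Y\to\GL_r/G$.
\item Let $H$ be a semisimple group over a field $\kappa$. Its maximal split tori are $H(\kappa)$-conjugate. If $S$ is one of them and $\alpha$ is a nonzero weight of $S$ on $\operatorname{Lie}H$, then some element of the finite group $W=N_H(S)(\kappa)/Z_H(S)(\kappa)$ acts on $X_*(S)\otimes{\mathbb Q}$ as a reflection with fixed hyperplane $\ker\alpha$ \cite[20.9, 21.2, 21.6]{Borel}.
\item A cocharacter $\lambda$ of such a group $H$ determines opposite parabolic subgroups $U^{+}L$ and $U^{-}L$, where $L$ is the centralizer of $\lambda$. The unipotent radicals $U^{\pm}$ are isomorphic to affine spaces as $\kappa$-schemes, and $H(\kappa)=U^+(\kappa)U^-(\kappa)U^+(\kappa)L(\kappa)$ \cite[Expos\'e XXVI, \S2 and 5.1--5.2]{SGA3}.
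\end{enumerate}

\section{Proofs}
\subsection{From smooth varieties to the affine line}
The two lemmas of this subsection contain all the geometry that we need. The group $G$ plays no role in them.

\subsubsection*{Normalization at a point}
Statements of the following kind go back to Lindel \cite{Lindel} and Ojanguren; see \cite[Lemma 1.2]{CTO} for infinite fields. We follow the preliminary reduction made for finite fields in \cite[\S2]{HK}, with a first step that works over any field.

\begin{lem}
\label{lem:normalization}
Let $A$ be a smooth $k$-algebra that is a domain of dimension $d$, let $\fm\subset A$ be a maximal ideal, and let $0\neq g\in\fm$. Put $R=A_{\fm}$ and $B=k[y_1,\ldots,y_d]$. There are a $k$-algebra map $B\to A$ and an element $h\in B$ such that, if $\fn\subset B$ is the preimage of $\fm$, then
\begin{enumerate}[noitemsep,topsep=1pt]
\item $B_{\fn}\to R$ is flat, $hR=gR$, and $B_{\fn}/hB_{\fn}\cong R/hR$;
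\item $h$ is monic in $y_d$ and has no common factor with any element of $B\setminus\fn$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\kappa=A/\fm$. The images $a_i\in A$ of the $y_i$ are chosen in three steps.

\emph{Step 1: we arrange that the $\dd a_i$ form a basis of $\Omega_{A/k}\otimes_A\kappa$ and that the $\bar a_i$ generate $\kappa$ over $k$.} Start with elements satisfying the first condition, and put $F=k(\bar a_1,\ldots,\bar a_{d-1})$. Then $\Omega_{\kappa/F(\bar a_d)}=0$, so $\kappa$ is separable over $F(\bar a_d)$. Hence $\kappa$ is generated by $\bar a_d$ and the separable closure of $F$ in $\kappa$. The primitive element theorem, which allows one inseparable generator, gives $b\in A$ with $\kappa=F(\bar b)$. Since $A=k[a_1,\ldots,a_{d-1},b]+\fm$, some element of $b+\fm$ has differential outside the span of $\dd a_1,\ldots,\dd a_{d-1}$. Take it as the new $a_d$. Both conditions now hold, and they depend only on the $a_i$ modulo $\fm^2$.

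\emph{Step 2: we make $A/gA$ finite over $k[y_1,\ldots,y_{d-1}]$.} The algebra $A$ is finite over $k[b_1,\ldots,b_m]$ for some $b_j\in\fm$: evaluate at each generator of $A$ the minimal polynomial of its residue. So $A/gA$ is finite over the algebra generated by the list $a_1,\ldots,a_{d-1},b_1,\ldots,b_m$. If $m>0$, this list satisfies a nonzero polynomial relation in $A/gA$, because $\dim A/gA<d$. Following Nagata, subtract $b_m^{N^i}$ from the $i$-th entry of the list, for every entry but the last. For large $N$ the relation becomes an integral equation for $b_m$ over the new entries, so $b_m$ can be dropped. The entries have changed only by elements of $\fm^2$. Repeat until $m=0$.

\emph{Step 3: we make $\fm$ the only prime of $A/gA$ above $\fn$.} By Step 2, only finitely many primes $\fm'\neq\fm$ contain $g$ and have the same preimage as $\fm$ in $k[y_1,\ldots,y_{d-1}]$, and they are maximal. Choose $c\in\{0,1\}$ different from $\bar a_d$. By the Chinese remainder theorem, we may change $a_d$ by an element of $\fm^2$ so that $a_d-c$ lies in every $\fm'$. As $y_d-c\notin\fn$, no $\fm'$ lies above $\fn$.

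By Step 1, the map $B\to A$ is \'etale at $\fm$ with trivial residue extension. Thus $B_{\fn}\to R$ is flat, $\fn R=\fm R$, and the two rings have the same completion $\hat R$. By Steps 2 and 3, the ring $(A/gA)\otimes_BB_{\fn}$ is finite over $B_{\fn}$ and local, so it equals $R/gR$. Nakayama's lemma now gives $R/gR=B_{\fn}/J$ for some ideal $J$. Completing, we find $J\hat R=g\hat R$. Since $\hat R$ is local, some $h\in J$ generates this principal ideal, and faithful flatness gives $J=hB_{\fn}$ and $gR=hR$. This proves (1).

After multiplication by a unit of $B_{\fn}$, we may assume that $h\in B$ and that all its irreducible factors lie in $\fn$. Then $J\cap B=hB$. By Step 2 this ideal contains a polynomial monic in $y_d$, so $h$ is monic in $y_d$ up to a scalar. This proves (2).
\end{proof}

\subsubsection*{Polynomial curves}
The next lemma takes the place of the remainder of Gabber's lemma. Its proof is akin to the fibration argument for strong approximation away from codimension $2$ in affine space (cf.\ \cite{CaoXu}), and it sets aside the points of small degree as in \cite{Poonen,HK}.

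\begin{lem}
\label{lem:curve}
Let $h,a\in k[y_1,\ldots,y_d]$ have no common factor, with $h$ monic in $y_d$, and let $V\subset\A^d_k$ be the complement of $\{h=a=0\}$. For every local $k$-algebra $R$ and every $p\in V(R)$, there is a $\gamma\in V(R[z])$ such that $\gamma(0)=p$ and $h(\gamma)\in R[z]$ is monic.
\end{lem}

\begin{proof}
Let $\kappa$ be the residue field of $R$ and $e$ the degree of $h$ in $y_d$. Write $y'=(y_1,\ldots,y_{d-1})$, and likewise $p'$ and $\gamma'$. Since $h$ and $a$ are coprime in $k(y')[y_d]$, the ideal $(h,a)$ contains a nonzero $f\in k[y']$.

Call a closed point of $\aone_{\kappa}$ \emph{small} if it is the origin or its residue field has at most $e$ elements. There are finitely many small points, so we may choose a monic $q\in zR[z]$ such that $\bar q$ vanishes at all of them. Take $N>\deg f$ and set
\[
\gamma_i=p_i+q^{N^i}\qquad(1\leq i\leq d-1).
\]
The substitution $y_i\mapsto\bar q^{\,N^i}$ sends distinct monomials of $f(\bar p'+y')$ to distinct powers of $\bar q$. Hence $\rho=f(\bar\gamma')\in\kappa[z]$ is nonzero.

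For each zero $\xi\in\aone_{\kappa}$ of $z\rho$, we pick $c_{\xi}\in\kappa(\xi)$ with $(\bar\gamma'(\xi),c_{\xi})\in V$. If $\xi$ is small, then $\bar\gamma'(\xi)=\bar p'$, and we take $c_{\xi}=\bar p_d$. Otherwise $\kappa(\xi)$ has more than $e$ elements, and we take one that is not a root of $h(\bar\gamma'(\xi),y_d)$. By the Chinese remainder theorem, $\kappa[z]$ contains monic polynomials of arbitrarily large degree with value $c_{\xi}$ at every such $\xi$. Lift one to a monic $\gamma_d\in R[z]$ with $\gamma_d(0)=p_d$. If its degree is large enough, then $h(\gamma)$ is monic.

A common zero of $h(\bar\gamma)$ and $a(\bar\gamma)$ would be a zero of $\rho$, which the choice of the $c_{\xi}$ excludes. So the finite $R$-module $R[z]/(h(\gamma),a(\gamma))$ vanishes by Nakayama's lemma. This means that $\gamma\in V(R[z])$.
\end{proof}

\subsection{Torsors over the projective line}
We study torsors over $\pone$, first over a field and then over a local ring. The outcome is the monic inversion principle of Theorem~\ref{thm:monic}.

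\subsubsection*{Clutching functions over a field}
The following lemma is due to Grothendieck and Harder for split groups; see \cite{RR,GilleLine} for the general case. The proof is that of Wedhorn \cite{Wedhorn}, written without stacks.

\begin{lem}
\label{lem:clutching}
Let $\kappa/k$ be a field extension, $\sP$ a torsor over $\pone_{\kappa}$, and $e$ a $\kappa$-point of $\sP$ above $\infty$. There are sections $\sigma_0$ of $\sP$ over $\kappa[z]$ and $\sigma_{\infty}$ over $\kappa[s]$, and a cocharacter $\mu$ of $G_{\kappa}$, such that $\sigma_{\infty}|_{s=0}=e$ and $\sigma_0=\sigma_{\infty}\cdot\mu(z)$.
\end{lem}

\begin{proof}
Write $\A^2=\Spec\kappa[x,y]$ with $z=x/y$. The pullback of $\sP$ to $\A^2\setminus0$ is $\gm$-equivariant. Since vector bundles on $\pone_{\kappa}$ are sums of line bundles, the vector bundle associated with this pullback is trivial, with $\gm$ acting through a cocharacter of $\GL_r$. The resulting equivariant map $\A^2\setminus0\to\GL_r/G$ extends to $\A^2$, because its target is affine by (P2). So the pullback of $\sP$ extends to a $\gm$-equivariant torsor $\sE$ over $\A^2$. Let $F$ be the fiber of $\sE$ at the origin, with its $\gm$-action.

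We claim that $\sE\cong\A^2\times F$ equivariantly. The scheme $\Isom_G(\A^2\times F,\sE)$ is the spectrum of a smooth $\kappa[x,y]$-algebra $D$. The $\gm$-action gives $D$ a ${\mathbb Z}$-grading with $x$ and $y$ in degree $1$. The identity of $F$ is a fixed rational point, so its ideal $\fp\subset D$ is homogeneous. By smoothness, we can complete $x,y$ to a regular system of parameters at $\fp$ by homogeneous elements $b_1,\ldots,b_m\in\fp$. Then
\[
D/\bigl((b_1,\ldots,b_m)+\fp^i\bigr)=\kappa[x,y]/(x,y)^i
\]
as graded algebras, for all $i$. The limit map $D\to\kappa[[x,y]]$ therefore sends homogeneous elements to homogeneous polynomials of the same degree. It is thus a graded $\kappa[x,y]$-algebra map $D\to\kappa[x,y]$, which proves the claim.

View $e$ as a point of $\sE$ above $(1,0)$. It corresponds to some $e_0\in F(\kappa)$, and the formula $c^{-1}\cdot e_0=e_0\cdot\mu(c)$ defines a cocharacter $\mu$. The constant section $e_0$ yields a map $\sigma\colon\A^2\setminus0\to\sP$ over $\pone_{\kappa}$ with $\sigma(cv)=\sigma(v)\mu(c)$. Take $\sigma_0=\sigma(z,1)$ and $\sigma_{\infty}=\sigma(1,s)$.
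\end{proof}

\subsubsection*{Lifting cocharacters}
Here is the only place where isotropy is used. Put $H=G^{\der}$, choose a nontrivial cocharacter of each almost $k$-simple factor of $H$, and let $\lambda\colon\gm\to H$ be their product. Over a separable closure of $k$, consider the simple factors of the adjoint group of $H$ to which $\lambda$ projects nontrivially. They form a Galois stable set that meets every Galois orbit of factors. Therefore
\begin{equation}
\label{eq:lambda}
\text{$\lambda$ projects nontrivially to every geometric simple factor of the adjoint group of $H$.}
\end{equation}

\begin{lem}
\label{lem:lift}
Let $R$ be a local $k$-algebra with residue field $\kappa$, and let $\mu$ be a cocharacter of $H_{\kappa}$. For some $n\geq1$, the element $\mu(z^n)\in H(\kappa[z^{\pm1}])$ lifts to $H(R[z^{\pm1}])$.
\end{lem}

\begin{proof}
By (P4), every $H(\kappa)$-conjugate of $\lambda$ has the form $u\lambda u^{-1}$ with $u\in U^+(\kappa)U^-(\kappa)U^+(\kappa)$. Since $U^{\pm}$ are affine spaces over $k$, the element $u$ lifts to $H(R)$, and so $u\lambda(z)u^{-1}$ lifts. Let $S\subset H_{\kappa}$ be a maximal split torus containing the image of $\mu$, and let $E'\subset E=X_*(S)\otimes{\mathbb Q}$ be the span of the $H(\kappa)$-conjugates of $\lambda$ that lie in $S$. By (P3) there is at least one such conjugate $\lambda'$. The elements that lift form a group, so it suffices to show that $E'=E$.

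The subspace $E'$ is stable under the finite group $W$ of (P3). Let $E''$ be a $W$-stable complement and $\nu\in E''$ a cocharacter. A reflection that preserves the decomposition $E'\oplus E''$ is the identity on one of the summands. By (P3), every weight of $S$ on $\operatorname{Lie}H_{\kappa}$ therefore vanishes on $\lambda'$ or on $\nu$.

Pass to an algebraic closure of $\kappa$ and choose a maximal torus containing $S$. Each of its roots vanishes on $\lambda'$ or on $\nu$. So, if we choose positive roots making $\lambda'+\nu$ dominant, then $\lambda'$ and $\nu$ are both dominant. Now the highest root of an irreducible component of the root system vanishes on a dominant cocharacter only if the whole component does. By \eqref{eq:lambda}, no highest root vanishes on $\lambda'$. Hence all highest roots vanish on $\nu$, and then all roots do. As $H$ is semisimple, $\nu=0$. Thus $E''=0$.
\end{proof}

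\subsubsection*{Torsors over a local ring}
We modify a torsor at infinity so that its closed fiber becomes trivial, a strategy familiar from \cite{Rag,PSV,CF}. Pullback along $z\mapsto z^n$ also appears in \cite{CF}, where it serves to reach the simply connected cover. Here it lets us apply Lemma~\ref{lem:lift}.

\begin{prop}
\label{prop:local}
Let $R$ be a Noetherian local $k$-algebra and $\sP$ a torsor over $\pone_R$ such that $\sP(\infty)$ is trivial. Then $\sP(z^n)$ is trivial over $R[z]$ for some $n\geq1$.
\end{prop}

\begin{proof}
Let $\fm$ be the maximal ideal of $R$, let $\kappa=R/\fm$, and let $e$ be a section of $\sP(\infty)$. Lemma~\ref{lem:clutching}, applied to the closed fiber and $\bar e$, gives $\sigma_0=\sigma_{\infty}\cdot\mu(z)$. Together, $e$ and $\sigma_{\infty}$ define a section of $\sP$ over $R\times_{\kappa}\kappa[[s]]=R[[s]]/s\fm R[[s]]$. Since $\sP$ is smooth and $R[[s]]$ is complete for the ideal $s\fm R[[s]]$, this section lifts to a section $\tau$ over $R[[s]]$. In particular $\bar\tau=\sigma_{\infty}$.

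We claim that, for some $n\geq1$, the element $\mu(z^n)$ has a lift $\ell\in G(R[z^{\pm1}])$. To apply Lemma~\ref{lem:lift}, we must first account for the torus $T=G/H$. Let $k'/k$ be a finite Galois extension that splits $T$. Each character $\chi$ of $T_{k'}$ gives a line bundle $\chi_*\sP$ on $\pone_{R\otimes_kk'}$, whose degree is a locally constant function on $\Spec(R\otimes_kk')$. The rule $\chi\mapsto-\deg\chi_*\sP$ is additive and Galois equivariant, so it defines a cocharacter $\delta$ of $T_R$. The relation $\sigma_0=\sigma_{\infty}\cdot\mu(z)$ shows that $\bar\delta$ is the image of $\mu$. The maximal central torus of $G$ maps to $T$ by an isogeny, so some positive power $\delta^m$ is the image of a central cocharacter $\zeta$ of $G_R$. Then $\mu^m\bar\zeta^{-1}$ is a cocharacter of $H_{\kappa}$, and applying Lemma~\ref{lem:lift} to it proves the claim.

Using (P1) for $R[s]\to R[[s]]$, glue $\sP(z^n)|_{\aone_R}$ to the trivial torsor over $R[[s]]$ by means of the section $\tau(s^n)\cdot\ell$ over $R[[s]][s^{-1}]$. We obtain a torsor $\sQ$ over $\pone_R$ that agrees with $\sP(z^n)$ over $R[z]$ and has $\sQ(\infty)$ trivial. The gluing section reduces to
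\[
\sigma_{\infty}(s^n)\cdot\mu(z^n)=\sigma_0(z^n),
\]
which is defined over all of $\aone_{\kappa}$. Hence $\sQ$ is trivial over $\pone_{\kappa}$.

The vector bundle associated with $\sQ$ therefore has a basis over $\pone_{\kappa}$. Since $\operatorname{H}^1(\pone_{\kappa},{\mathcal O})=0$, this basis lifts to global sections, by cohomology and base change. The lifts form a basis, because all closed points of $\pone_R$ lie in $\pone_{\kappa}$. By (P2), $\sQ$ is pulled back along a map from $\pone_R$ to the affine scheme $\GL_r/G$, and any such map factors through $\Spec R$. So $\sQ$ is the pullback of $\sQ(\infty)$, which is trivial.
\end{proof}

\subsubsection*{Monic inversion}
To globalize, we use Quillen's patching lemma \cite{Quillen}, for which \cite[\S3.2]{AHWII} is a general reference in the setting of torsors. For domains, Vaserstein's form of the argument (see \cite{Lam}) takes only a few lines.

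\begin{lem}
\label{lem:quillen}
Let $A$ be a domain containing $k$, and let $\sP$ be a torsor over $A[z]$ that is trivial over $A_{\fm}[z]$ for every maximal ideal $\fm$. Then $\sP$ is isomorphic to the pullback of $\sP(0)$.
\end{lem}

\begin{proof}
Let $I$ be the set of $a\in A$ such that $\sP(z+au)\cong\sP(z)$ over $A[z,u]$. The substitutions $z\mapsto z+bu$ and $u\mapsto bu$, for $b\in A$, show that $I$ is an ideal. Given $\fm$, choose $f\notin\fm$ such that $\sP$ has a section $\sigma$ over $A_f[z]$. Embed the affine $A[z,u]$-scheme $\Isom_G(\sP(z),\sP(z+u))$ as a closed subscheme of an affine space. The isomorphism $\sigma(z)\mapsto\sigma(z+u)$ is a point $\varphi(z,u)$ of this scheme with coordinates in $A_f[z,u]$. At $u=0$ it is the identity, whose coordinates lie in $A[z]$. So $\varphi(z,f^Nu)$ has coordinates in $A[z,u]$ for large $N$, whence $f^N\in I$. Thus $I$ lies in no maximal ideal, and $\sP(z+u)\cong\sP(z)$. Now set $z=0$.
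\end{proof}

We deduce the case of \cite[Theorem 4.2]{CF} that we need.

\begin{thm}
\label{thm:monic}
Let $A$ be a Noetherian domain containing $k$. If a torsor $\sP$ over $A[z]$ becomes trivial after inverting a monic polynomial, then $\sP(0)$ is trivial.
\end{thm}

\begin{proof}
The zero locus of a monic polynomial is closed in $\pone_A$. Gluing with the trivial torsor over its complement, we extend $\sP$ to $\pone_A$ with $\sP(\infty)$ trivial. Let $\sQ$ be the pullback of this extension along $z\mapsto z^2/(z-1)$. Then $\sQ(0)=\sP(0)$, while $\sQ(1)$ and $\sQ(\infty)$ are trivial.

By Proposition~\ref{prop:local}, every point of $\Spec A$ has a neighborhood $\Spec A_f$ such that $\sQ(z^n)$ is trivial over $A_f[z]$ for some $n\geq1$. The same then holds for all multiples of $n$, so by quasi-compactness one $n$ works everywhere. By Lemma~\ref{lem:quillen}, the restriction of $\sQ(z^n)$ to $A[z]$ is pulled back from $A$. Evaluating at $0$ and $1$ gives $\sQ(0)\cong\sQ(1)$.
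\end{proof}

\subsection{Homotopy invariance and representability}
\subsubsection*{Homotopy invariance}
We now combine the two preceding subsections.

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
We may assume that $A$ is a domain, with fraction field $K$. Evaluation at $t=0$ is left inverse to the pullback map. By Lemma~\ref{lem:quillen}, it therefore suffices to show that a Nisnevich locally trivial torsor $\sP$ over $A[t]$ is trivial over $R[t]$, where $R=A_{\fm}$ for a maximal ideal $\fm$.

Nisnevich covers of a field split, so $\sP$ is trivial over $K(t)$. Its restriction to $K[t]$ thus extends to a torsor over $\pone_K$ that is trivial near infinity. By Lemma~\ref{lem:clutching}, $\sP$ is trivial over $K[t]$, and hence over $A_g[t]$ for some nonzero $g\in A$. If $g\notin\fm$ we are done. Otherwise, take $B\to A$, $\fn$ and $h$ as in Lemma~\ref{lem:normalization}.

Since $hR=gR$, the torsor $\sP$ is trivial over $R_h[t]$. By (P1) for $B_{\fn}[t]\to R[t]$, its restriction to $R[t]$ descends to a torsor over $B_{\fn}[t]$ that becomes trivial after inverting $h$. For some $a\in B\setminus\fn$, the latter comes from a torsor over $B_a[t]$ that is trivial over $B_{ah}[t]$. Glue this to the trivial torsor over $B_h[t]$. The result is a torsor $\sE$ over $V\times\aone$, where $V=\A^d_k\setminus\{h=a=0\}$. It is trivial where $h$ is invertible, and
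\[
(p\times\mathrm{id})^*\sE\cong\sP|_{R[t]},
\]
where $p\in V(R)$ is the point given by $B_a\to R$.

By Lemma~\ref{lem:normalization}(2), Lemma~\ref{lem:curve} applies and gives $\gamma\in V(R[z])$ with $\gamma(0)=p$ and $h(\gamma)$ monic. The torsor $(\gamma\times\mathrm{id})^*\sE$ over $R[t][z]$ becomes trivial after inverting $h(\gamma)$, and its restriction to $z=0$ is $\sP|_{R[t]}$. This restriction is trivial by Theorem~\ref{thm:monic}, applied over the ring $R[t]$.
\end{proof}

\begin{rem}
The argument used only that $\sP$ is generically trivial. So it also shows that generically trivial $G$-torsors over smooth $k$-schemes are Zariski locally trivial. This known case of the Grothendieck--Serre conjecture is thus a consequence of the proof, not an input to it.
\end{rem}

\subsubsection*{Representability}
The last step is the same as in \cite{AHWIII}. It uses the following criterion \cite[Theorem 2.3.5]{AHWII}, an instance of the descent theorem for simplicial presheaves in \cite[Theorem 5.1.3]{AHWI}. The criterion involves neither reductive groups nor a ground field, and its hypothesis is clearly also necessary.

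\begin{thm}[Asok--Hoyois--Wendt]
\label{thm:criterion}
Let $\Gamma$ be a smooth group scheme of finite presentation over a quasi-compact, quasi-separated scheme $S$. Assume that $\Hnis(X,\Gamma)\to\Hnis(X\times\aone,\Gamma)$ is bijective for all affine schemes $X$ smooth over $S$. Then, for all such $X$, the canonical map $\Hnis(X,\Gamma)\to[X,B\Gamma]_{\aone}$ is a bijection, natural in $X$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $S=\Spec k$ and $\Gamma=G$, the hypothesis of Theorem~\ref{thm:criterion} is Theorem~\ref{thm:invariance}.
\end{proof}

\end{document}
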